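\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{{\cal S}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cO}{{\cal O}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\hocolim}{\mathop{\rm hocolim}}
\newcommand{\proof}{\noindent{\it Proof.}\quad}
\newcommand{\hB}{\hspace*{\fill}$\Box$\par\medskip}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{kor}[prop]{Corollary}

\title{Homology of Kac--Moody groups over number fields and compact dual symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the real homology, in all degrees, of every split Kac--Moody group $G(k)$ over a number field $k$. This extends the theorem of Borel and Yang from semisimple groups to arbitrary generalized Cartan matrices.

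We first show that over any field of characteristic zero the integral homology of $G(k)$ is that of the homotopy colimit of its finite-dimensional standard Levi subgroups. Over a number field, invariant forms on the symmetric spaces of these subgroups show that the resulting spectral sequence degenerates. The answer is expressed through the compact dual symmetric spaces and the poset of spherical subsets. As a consequence, the cohomology of the homotopy colimit of the compact duals injects into the cohomology of the discrete groups $G(\R)$ and $G(\C)$.
\end{abstract}

\section{Introduction}

Let $H$ be a simply connected semisimple group over a number field $k$, regarded as a discrete group. Borel and Yang \cite{BY}, using work of Blasius, Franke and Grunewald \cite{BFG}, showed that the real cohomology of $H(k)$ consists exactly of the classes of invariant forms on the symmetric space of $H(k\otimes\R)$. It is therefore the cohomology of the compact dual symmetric space.

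For Kac--Moody groups much less is known. Morita and Rehmann \cite{MR} gave a presentation of the group $K_2$, which governs central extensions and thus homology in degree two. For the loop groups $SL_n(k[t,t^{-1}])$, Knudson \cite{Kn1,Kn2} constructed a spectral sequence whose terms are homology groups of Levi subgroups, and used it for explicit calculations. The classifying space of the \emph{topological} Kac--Moody group is a homotopy colimit of classifying spaces of Levi subgroups; this is due to Kitchloo, see \cite{BK}. Foley \cite{Fo} proved an analogue for the discrete groups in positive characteristic, with coefficients prime to the characteristic. As far as we know, the homology in degrees $\ge3$ over fields of characteristic zero has remained undetermined for the groups of indefinite type, such as $E_{10}$. In the present paper we determine it, with real coefficients, over all number fields.

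Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix. Fix a root datum of type $A$, that is, a lattice $\Lambda$ with elements $\alpha_i\in\Lambda$ and $\alpha_i^\vee\in\Lambda^\vee$ such that $\langle\alpha_j,\alpha_i^\vee\rangle=a_{ij}$. Let $G$ be the associated minimal split Kac--Moody group of Tits \cite{Ti}, and let $W$ be its Weyl group. We call $G$ simply connected if the $\alpha_i^\vee$ form a basis of $\Lambda^\vee$. We do not assume that $A$ is symmetrizable.

A subset $J\subset I$ is \emph{spherical} if the subgroup $W_J$ generated by the corresponding simple reflections is finite. Let $\cS$ be the poset of spherical subsets, including $\emptyset$. For $J\in\cS$ the standard Levi subgroup $L_J\subset G$ is a split connected reductive group with maximal torus $T=L_\emptyset$.

\begin{theorem}\label{t1}
If $k$ is a field of characteristic zero, then the natural map
$$\hocolim_{J\in\cS}BL_J(k)\longrightarrow BG(k)$$
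induces an isomorphism on integral homology.
\end{theorem}

To state the main result we need some notation. If $F$ is a covariant functor from $\cS$ to vector spaces, then $H_p(\cS;F)$ denotes the homology of the finite complex
$$C_p(\cS;F)=\bigoplus_{J_0\subsetneq\dots\subsetneq J_p}F(J_0)\ .$$
The differential is the alternating sum of the maps which omit one $J_i$. The omission of $J_0$ applies $F(J_0)\to F(J_1)$.

Let $k$ be a number field and put $k_\infty=k\otimes\R$. Let $K_J\subset L_J(k_\infty)$ be the standard maximal compact subgroup, and let $\fp_J$ be the tangent space of $X_J=L_J(k_\infty)/K_J$ at the base point. The space of coinvariants
$$E_*(J):=\Bigl(\textstyle\bigwedge^*\fp_J\Bigr)_{K_J}$$
is the real homology of the compact dual $X_J^u$ of $X_J$. Fix a finite place $v_0$ of $k$, and let $V$ be the real vector space with one basis vector for each finite place $v\ne v_0$. We put
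\begin{equation}\label{defD}
\fa_J:=(\Lambda^\vee\otimes\R)/{\rm span}\{\alpha_j^\vee\mid j\in J\}\ ,\qquad
D_*(J):=E_*(J)\otimes\textstyle\bigwedge^*(\fa_J\otimes V)\ .
\end{equation}
These are covariant functors on $\cS$.

\begin{theorem}\label{t2}
For every number field $k$ and every $m\ge0$ we have
$$H_m(G(k);\R)\cong\bigoplus_{p+q=m}H_p(\cS;D_q)\ .$$
\end{theorem}

The definitions of $X_J^u$ and $E_*(J)$ also make sense with $\R$ or $\C$ in place of $k_\infty$. We obtain the following form of the proportionality principle.

\begin{theorem}\label{t3}
Let $\mathbb F=\R$ or $\C$. The invariant forms on the symmetric spaces of the groups $L_J(\mathbb F)$ define an injection
$$H^*\Bigl(\hocolim_{J\in\cS}X_J^u;\R\Bigr)\hookrightarrow H^*(G(\mathbb F);\R)$$
into the cohomology of the discrete group $G(\mathbb F)$. It remains injective after restriction to $G(\Q)$ if $\mathbb F=\R$, and to $G(\Q(\sqrt{-1}))$ if $\mathbb F=\C$.
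\end{theorem}

The formula of Theorem \ref{t2} is effective. Let $U_J$ be the compact form of $L_J(\C)$, and write $K_*(k)_\R=K_*(k)\otimes\R$. Let $e$ be the number of non-spherical two-element subsets of $I$. Let $s$ be the dimension of the real vector space with generators $x_i$, $i\in I$, and relations $a_{ji}x_i=a_{ij}x_j$ for all spherical pairs $\{i,j\}$.

\begin{kor}\label{cor}
Let $G$ be simply connected and let $k$ be a number field.
\begin{enumerate}
\item If $I$ has a minimal non-spherical subset with $\mu$ elements, then $H_m(G(k);\R)$ is infinite-dimensional for all $m\ge2\mu-1$.
\item If $k$ is totally imaginary, then
$$D_*(J)\cong\textstyle\bigwedge^*\Bigl(\bigoplus_{d\ge1}\pi_{2d-1}(U_J)\otimes K_{2d-1}(k)_\R\Bigr)$$
as functors, with the $d$-th summand in degree $2d-1$. In this case $H_1(G(k);\R)=H_2(G(k);\R)=0$ and
$$H_3(G(k);\R)\cong K_3(k)_\R^{\oplus s}\oplus\bigl(k^*\otimes k^*\otimes\R\bigr)^{\oplus e}\ .$$
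\item If $J$ is a maximal spherical subset, then $H_{\dim U_J}(G(\C);\R)\ne0$.
\end{enumerate}
\end{kor}

For example, let $G=E_{10}$. Then $s=1$ and $e=0$. The subset of type $E_9$ shows that $H_m(G(k);\R)$ is infinite-dimensional for $m\ge17$. The subset of type $E_8\times A_1$ shows that $H_{252}(G(\C);\R)\ne0$.

We end the introduction with an outline of the proofs. The group $G(k)$ acts on a contractible building, but the stabilizers have unipotent radicals which are in general not nilpotent. We use instead the product of the two halves of the twin building, where all stabilizers are finite-dimensional. Their unipotent radicals are invisible in homology by a central element argument of the kind used by Nesterenko and Suslin \cite{NS}. What remains is a diagram of Levi subgroups indexed by pairs of cells of the Davis complex $\Sigma$ of $W$. Since the diagonal $\Sigma\to\Sigma\times\Sigma$ is an equivariant homotopy equivalence, this diagram reduces to the one indexed by $\cS$. This proves Theorem \ref{t1}.

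We then integrate invariant forms over geodesic simplices. This gives chain maps which commute strictly with the inclusions of Levi subgroups, and whose targets have zero differential. Over a number field they are quasi-isomorphisms by the theorem of Borel and Yang, and Theorems \ref{t2} and \ref{t3} follow.

\section{Reduction to Levi subgroups}

In this section we prove Theorem \ref{t1}. We fix a field $k$ of characteristic zero and write $G,T,L_J$ for the groups of $k$-points.

We first recall the structure theory. Let $Q$ be the free abelian group on the simple roots and let $\Phi\subset Q$ be the set of real roots. Each $\beta\in\Phi$ has a reflection $s_\beta\in W$, a coroot $\beta^\vee\in\Lambda^\vee$ and a root group $U_\beta\cong k$. For $\lambda\in\Lambda^\vee$ and $t\in k^*$ the element $\lambda(t)\in T$ acts on $U_\beta$ by multiplication with $t^{\langle\beta,\lambda\rangle}$. Let $N\subset G$ be the usual subgroup with $N/T=W$, and let $P_J^\pm$ be the standard parabolic subgroups of the two signs.

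The group $W$ acts on $\Hom(Q,\R)$. Let ${\cal C}$ be the set of points of the Tits cone with finite stabilizer. It is open and convex, and the walls $\ker\beta$ form a locally finite family in ${\cal C}$ (\cite{Ka}, \S3.12). Let $\cP$ be the set of conjugates of the groups $W_J$, $J\in\cS$. These are the stabilizers of the points of ${\cal C}$, and $\cP$ is closed under intersection. For $H\in\cP$ we put
$$L_H:=\langle T,\ U_\beta\mid s_\beta\in H\rangle\ .$$
This group contains the preimage of $H$ in $N$, and $L_{W_J}=L_J$.

Let $\Sigma$ be the nerve of the poset of cosets $wW_J$, $J\in\cS$, ordered by inclusion. Let $\Delta_\pm$ be the nerve of the poset of cosets $gP_J^\pm$, $J\in\cS$. There are natural $N$-equivariant inclusions $\iota_\pm:\Sigma\to\Delta_\pm$. We use the following standard facts.

\begin{enumerate}
\item[(F1)] The complexes $\Delta_\pm$ are contractible, and so is the fixed point set $\Sigma^H$ of every finite subgroup $H\subset W$ (\cite{Da}, Chapters 12 and 18).
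\item[(F2)] The natural map $W_J\backslash W/W_{J'}\to P_J^+\backslash G/P_{J'}^-$ is bijective (Birkhoff decomposition; \cite{AB}, Chapters 6 and 8).
\item[(F3)] Let $x,y\in{\cal C}$ lie in the facets corresponding to vertices $\sigma,\tau$ of $\Sigma$. Put $H=W_x\cap W_y$ and
$$\Psi:=\{\beta\in\Phi\mid\beta(x)\ge0\ge\beta(y),\ (\beta(x),\beta(y))\ne(0,0)\}\ .$$
Then the stabilizer of $(\iota_+\sigma,\iota_-\tau)$ in $G$ is $L_H\ltimes U_\Psi$, where $U_\Psi$ is generated by the $U_\beta$, $\beta\in\Psi$ (\cite{Re}, \S6.3).
\item[(F4)] For $u,u'\in W$ the set $\Psi'=u\Phi^+\cap u'\Phi^-$ is finite. The product map $\prod_{\beta\in\Psi'}U_\beta\to U_{\Psi'}$ is bijective in any order. For $\beta,\gamma\in\Psi'$ the commutator $[U_\beta,U_\gamma]$ lies in the product of the groups $U_{i\beta+j\gamma}$ with $i,j>0$ and $i\beta+j\gamma\in\Psi'$ (\cite{Ti}; \cite{Re}, Chapter 8).
\end{enumerate}

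\begin{lem}\label{l1}
In the situation of {\rm (F3)} we have $\Psi=u\Phi^+\cap u'\Phi^-$ for some $u,u'\in W$. The cocharacter $\lambda=\sum_{\beta\in\Psi}\beta^\vee$ satisfies $\langle\gamma,\lambda\rangle>0$ for $\gamma\in\Psi$, and $\langle\gamma,\lambda\rangle=0$ if $s_\gamma\in H$.
\end{lem}

\proof
Let $\rho\in{\cal C}$ be the point on which every simple root takes the value one. For small $\epsilon>0$ put
$$x'=x-\epsilon y+\epsilon^2\rho\ ,\qquad y'=y-\epsilon x+\epsilon^2\rho\ .$$
These points lie in ${\cal C}$. By local finiteness of the walls, for all $\beta\in\Phi$ the sign of $\beta(x')$ is that of the first non-zero number among $\beta(x),-\beta(y),\beta(\rho)$. Likewise the sign of $\beta(y')$ is that of the first non-zero number among $\beta(y),-\beta(x),\beta(\rho)$. Hence
$$\Psi=\{\beta\mid\beta(x')>0>\beta(y')\}\ .$$
The points $x',y'$ lie in open chambers, say in those containing $u\rho$ and $u'\rho$. This proves the first assertion.

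If $w=s_{i_1}\cdots s_{i_l}$ is reduced, then the roots $s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$ enumerate $\Phi^+\cap w\Phi^-$. A telescoping sum shows that $\rho-w\rho$ is the image in $\Hom(Q,\R)$ of the sum of their coroots. We apply this to $w=u^{-1}u'$ and translate by $u$. This gives
$$\langle\gamma,\lambda\rangle=\gamma(u\rho)-\gamma(u'\rho)\qquad(\gamma\in Q)\ ,$$
which is positive for $\gamma\in\Psi$.

If $s_\gamma\in H$, then $s_\gamma$ fixes $x$ and $y$. It therefore preserves $\Psi$ and fixes $\lambda$. Since $s_\gamma\lambda=\lambda-\langle\gamma,\lambda\rangle\gamma^\vee$, we get $\langle\gamma,\lambda\rangle=0$.
\hB

\begin{lem}\label{l2}
The inclusion $L_H\to L_H\ltimes U_\Psi$ induces an isomorphism on integral homology.
\end{lem}

\proof
By Lemma \ref{l1} the element $z=\lambda(2)$ is central in $L_H$. By Lemma \ref{l1} and (F4) the groups
$$U^m=\prod_{\beta\in\Psi,\ \langle\beta,\lambda\rangle\ge m}U_\beta\ ,\qquad m\ge1\ ,$$
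form a finite central series of $U_\Psi$. The quotient $U^m/U^{m+1}$ is a $\Q$-vector space on which $z$ acts as $2^m$.

The integral homology of a $\Q$-vector space in degree $q>0$ is its $q$-th exterior power over $\Q$. We apply the Hochschild--Serre spectral sequence inductively to the central series. It shows that for $q>0$ the group $H_q(U_\Psi;\Z)$ is a $\Q$-vector space annihilated by $f(z)$, where $f$ is a polynomial all of whose roots have the form $2^m$ with $m\ge1$.

Since $z$ is central in $L_H$, it acts as the identity on $H_p(L_H;H_q(U_\Psi;\Z))$. As $f(1)\ne0$, this group vanishes for $q>0$. The Hochschild--Serre spectral sequence of the semidirect product now gives the assertion.
\hB

Next we pass from $W$-sets to $G$-sets. Let $S$ be a $W$-set all of whose stabilizers $W_a$, $a\in S$, belong to $\cP$. Put $L_a=L_{W_a}$ and define
$$\cB(S):=\Bigl(\coprod_{a\in S}G/L_a\Bigr)\Big/N\ ,$$
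where $n\in N$ sends $gL_a$ to $gL_an^{-1}=gn^{-1}L_{na}$. The group $G$ acts on $\cB(S)$ from the left.

A $W$-map $f:S\to S'$ satisfies $L_a\subset L_{f(a)}$, so $\cB$ is a functor. It preserves disjoint unions. Moreover $\cB(W/H)=G/L_H$, because $L_H$ contains the preimage of $H$ in $N$. We apply $\cB$ degreewise to simplicial $W$-sets with stabilizers in $\cP$, in particular to $\Sigma$ and $\Sigma\times\Sigma$.

For a simplicial $G$-set $Z$ let $H^G_*(Z)$ be the integral homology of its Borel construction. There is a natural spectral sequence
\begin{equation}\label{ss}
E^1_{pq}=H_q(G;\Z[Z_p])\Longrightarrow H^G_{p+q}(Z)\ .
\end{equation}

\begin{lem}\label{l3}
The diagonal induces an isomorphism
$$H^G_*(\cB(\Sigma))\to H^G_*(\cB(\Sigma\times\Sigma))\ .$$
\end{lem}

\proof
We use modules over the orbit category as in \cite{DL}. Let $\cO$ be the category of the $W$-sets $W/H$, $H\in\cP$. For $Y=\Sigma$ or $\Sigma\times\Sigma$ consider the complex $C_*(Y)$ of contravariant functors $W/H\mapsto\Z[Y_*^H]$ on $\cO$. Each $C_p(Y)$ is a direct sum of representable functors, hence projective. By (F1), $C_*(Y)$ is a resolution of the constant functor $\Z$. So the diagonal induces a chain homotopy equivalence $C_*(\Sigma)\to C_*(\Sigma\times\Sigma)$.

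The functor $F_q(S)=H_q(G;\Z[\cB(S)])$ takes disjoint unions to direct sums. Therefore the $q$-th row of (\ref{ss}) for $Z=\cB(Y)$ is $C_*(Y)\otimes_\cO F_q$. It follows that the diagonal induces an isomorphism of $E^2$-terms.
\hB

\begin{lem}\label{l4}
The map $\cB(\Sigma\times\Sigma)\to\Delta_+\times\Delta_-$ which sends $gL_{(\sigma,\tau)}$ to $g(\iota_+\sigma,\iota_-\tau)$ induces an isomorphism on $H^G_*$.
\end{lem}

\proof
A simplex of $\Sigma$ or $\Delta_\pm$ is determined by its smallest vertex and by the chain of the types of its vertices. Thus in each simplicial degree our map is a disjoint union of maps
$$\cB(W/W_J\times W/W_{J'})\longrightarrow G/P_J^+\times G/P_{J'}^-\ .$$
By (F2) such a map is bijective on $G$-orbits. By (F3) it induces on stabilizers inclusions of the form $L_H\subset L_H\ltimes U_\Psi$. By Lemma \ref{l2} and Shapiro's lemma it induces an isomorphism of the $E^1$-terms of (\ref{ss}).
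\hB

We can now finish the proof of Theorem \ref{t1}. By (F1) the product $\Delta_+\times\Delta_-$ is contractible. Lemmas \ref{l3} and \ref{l4} therefore show that the map from $\cB(\Sigma)$ to a point induces an isomorphism $H^G_*(\cB(\Sigma))\cong H_*(G;\Z)$. We have
$$\cB(\Sigma)_p=\coprod_{J_0\subset\dots\subset J_p}G/L_{J_0}\ ,$$
and the face maps are the natural projections. Hence the Borel construction of $\cB(\Sigma)$ is the homotopy colimit of the spaces $EG\times_GG/L_J\simeq BL_J$.
\hB

\section{Invariant forms and the homology of $G(k)$}

In this section we prove Theorems \ref{t2} and \ref{t3} and Corollary \ref{cor}. Let $k$ be a number field. For a discrete group $\Gamma$ let $C_*(\Gamma)$ be its bar complex with real coefficients. We regard $E_*(J)$ and $D_*(J)$ as complexes with zero differential.

The Chevalley involution, composed with complex conjugation at the complex places, is a Cartan involution of $L_J(k_\infty)$. It is compatible with the inclusions $L_J\subset L_{J'}$. Its fixed group is $K_J$. Thus $X_J\subset X_{J'}$ is totally geodesic and contains the base point $o$.

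For points $x_0,\dots,x_q\in X_J$ let $\Delta(x_0,\dots,x_q)$ be the geodesic simplex, defined by iterated coning. The dual space of $E_q(J)$ is the space of $L_J(k_\infty)$-invariant $q$-forms on $X_J$. We define $b_J:C_q(L_J(k))\to E_q(J)$ by
$$\langle\omega,b_J[g_1|\dots|g_q]\rangle=\int_{\Delta(o,\,g_1o,\,\dots,\,g_1\cdots g_qo)}\omega\ .$$
Invariant forms are closed, so $b_J$ is a chain map by Stokes' theorem. The cocycles obtained in this way are restrictions of continuous cocycles on $L_J(k_\infty)$, and the latter realize the van Est isomorphism \cite{Du}.

The space $\fa_J$ is dual to the real span of the algebraic characters of $L_J$. Define a homomorphism $h:L_J(k)\to\fa_J\otimes V$ by requiring that the $v$-component of $h(g)$ takes the value ${\rm ord}_v\chi(g)$ on the character $\chi$. It gives a chain map
$$a_J:C_q(L_J(k))\to\textstyle\bigwedge^q(\fa_J\otimes V)\ ,\qquad[g_1|\dots|g_q]\mapsto\frac1{q!}\,h(g_1)\wedge\dots\wedge h(g_q)\ .$$
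We compose the Alexander--Whitney diagonal with $b_J\otimes a_J$ and obtain a chain map
$$\varphi_J:C_*(L_J(k))\longrightarrow D_*(J)\ .$$
Since the inclusions $X_J\subset X_{J'}$ preserve geodesic simplices, the maps $b_J$, $a_J$ and $\varphi_J$ commute strictly with the inclusions $L_J\subset L_{J'}$.

We use the following theorem of Borel and Yang \cite{BY}: \emph{if $H$ is a connected, simply connected, absolutely almost simple group over $k$, then the restriction $H^*_c(H(k_\infty);\R)\to H^*(H(k);\R)$ is an isomorphism.}

\begin{prop}\label{p1}
The map $\varphi_J$ is a quasi-isomorphism.
\end{prop}

\proof
We omit the index $J$. The construction of $\varphi$ makes sense for every split connected reductive group.

If this group is semisimple and simply connected, then $\fa=0$. The assertion follows from the theorem of Borel and Yang and the K\"unneth formula.

Let $Z$ be a split torus with cocharacter lattice $Y$. Then $H_*(Z(k);\R)$ is the exterior algebra on $Y\otimes k^*\otimes\R$. By the $S$-unit theorem, the logarithms of the absolute values identify $k^*\otimes\R$ with the hyperplane in $\bigoplus_v\R$ given by the product formula. Omitting the place $v_0$ we get an isomorphism
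\begin{equation}\label{units}
k^*\otimes\R\cong\bigoplus_{v\mid\infty}\R\ \oplus\ V\ .
\end{equation}
Hence $Y\otimes k^*\otimes\R\cong\fp\oplus(\fa\otimes V)$, and $\varphi$ induces the exterior algebra of this isomorphism.

In general let $L^{sc}$ be the simply connected cover of the derived group of $L$, and let $Z$ be the connected centre of $L$. Let $\pi:\tilde L=L^{sc}\times Z\to L$ be the natural central isogeny. It identifies the symmetric spaces of the two groups, and also their spaces $\fa$. The van Est isomorphism is multiplicative. So the K\"unneth formula and the two cases above show that $\varphi$ induces an isomorphism
\begin{equation}\label{tilde}
H_*(\tilde L(k);\R)\cong\Bigl(\textstyle\bigwedge^*\fp\Bigr)_{\tilde K}\otimes\bigwedge^*(\fa\otimes V)\ ,
\end{equation}
where $\tilde K\subset\tilde L(k_\infty)$ is the maximal compact subgroup.

The homomorphism $\tilde L(k)\to L(k)$ has finite kernel and normal image. Its cokernel embeds in $H^1(k,\ker\pi)$, so it is an abelian torsion group. Consequently $H_*(L(k);\R)$ is the space of coinvariants of (\ref{tilde}) under conjugation by $L(k)$.

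The action on the second factor of (\ref{tilde}) is trivial. On the first factor it is dual to the action of $L(k)$ on the $\tilde L(k_\infty)$-invariant forms on $X$. The image of $\tilde L(k_\infty)$ contains the identity component of $L(k_\infty)$. Furthermore $T(k)$ meets every component of $L(k_\infty)$, because $L$ is split and $k^*$ realizes all signs at the real places. So the action factors through a finite group, and the forms fixed by it are exactly the $L(k_\infty)$-invariant forms. The coinvariants of (\ref{tilde}) are therefore $D_*$, and the identification is induced by $\varphi$.
\hB

By Theorem \ref{t1}, $H_*(G(k);\R)$ is the homology of the double complex
$$\bigoplus_{J_0\subsetneq\dots\subsetneq J_p}C_q(L_{J_0}(k))\ .$$
The maps $\varphi_J$ define a map from this double complex to $C_p(\cS;D_q)$. By Proposition \ref{p1} it is an isomorphism on homology in the $q$-direction, hence on total homology. The target has zero differential in the $q$-direction. This proves Theorem \ref{t2}.
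\hB

We turn to Theorem \ref{t3}. Put $k=\Q$ if $\mathbb F=\R$, and $k=\Q(\sqrt{-1})$ if $\mathbb F=\C$, so that $k_\infty=\mathbb F$. The maps $b_J$ are defined on $C_*(L_J(\mathbb F))$. Theorem \ref{t1} for the field $\mathbb F$ therefore gives maps
\begin{equation}\label{surj}
H_m(G(k);\R)\longrightarrow H_m(G(\mathbb F);\R)\longrightarrow\bigoplus_{p+q=m}H_p(\cS;E_q)\ .
\end{equation}
Under the isomorphism of Theorem \ref{t2} their composition is induced by the projection $D_*\to E_*$ onto the part of degree zero in the second factor of (\ref{defD}). This projection is a split surjection of functors. So the composition (\ref{surj}) is surjective.

The invariant forms on the compact duals $X_J^u$ form a subdiagram, with zero differential, of the diagram of their de Rham complexes. By Cartan's theorem the inclusion is a quasi-isomorphism for each $J$. Hence the right hand side of (\ref{surj}) is $H_m(\hocolim_JX_J^u;\R)$. Dualizing (\ref{surj}) proves Theorem \ref{t3}.
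\hB

For the explicit calculations we need one more lemma. For $M\subset I$ let ${\cal N}_M$ be the simplicial complex whose simplices are the non-empty spherical subsets of $M$. Let $F_M$ be the quotient of the constant functor $\R$ which has the value $\R$ if $J\cap M=\emptyset$, and $0$ otherwise.

\begin{lem}\label{l5}
If $M\ne\emptyset$, then $H_p(\cS;F_M)\cong\tilde H_{p-1}({\cal N}_M;\R)$.
\end{lem}

\proof
Let $\cS_M=\{J\in\cS\mid J\cap M\ne\emptyset\}$. Then $C_*(\cS;F_M)$ is the relative chain complex of the pair of posets $(\cS,\cS_M)$. The poset $\cS$ is contractible since it has a least element. The map $J\mapsto J\cap M$ is a deformation retraction of $\cS_M$ onto the poset of simplices of ${\cal N}_M$.
\hB

We now prove Corollary \ref{cor}. Since $G$ is simply connected, we have $\fa_J=\bigoplus_{i\notin J}\R$. For any real vector space $P$ we thus have a decomposition of functors
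\begin{equation}\label{hoch}
\textstyle\bigwedge^*(\fa_J\otimes P)\cong\bigoplus_{M\subset I}F_M(J)\otimes\bigotimes_{i\in M}\bigwedge^{>0}P\ .
\end{equation}

(1) The functor (\ref{hoch}) with $P=V$ is a direct summand of $D_*$. If $M$ is a minimal non-spherical subset with $\mu$ elements, then ${\cal N}_M$ is a sphere of dimension $\mu-2$. By Lemma \ref{l5} and Theorem \ref{t2}, $H_*(G(k);\R)$ contains $(\bigwedge^{>0}V)^{\otimes\mu}$, shifted up by $\mu-1$. This space is infinite-dimensional in every degree $\ge2\mu-1$.

(2) Let $r$ be the number of complex places. Then $X_J^u=U_J^r$. By the theorems of Hopf and Samelson, $E_*(J)$ is the exterior algebra on $\pi_*(U_J)\otimes\R^r$, naturally in $J$. We have $\pi_1(U_J)\otimes\R=\fa_J$. The formula for $D_*$ now follows from (\ref{units}) and from Borel's isomorphisms $K_{2d-1}(k)_\R\cong\R^r$ for $d\ge2$ \cite{Bo}.

Put $P=k^*\otimes\R$. Then $D_q=\bigwedge^q(\fa_J\otimes P)$ for $q\le2$, and
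$$D_3=\textstyle\bigwedge^3(\fa_J\otimes P)\ \oplus\ \pi_3(U_J)\otimes K_3(k)_\R\ .$$
We apply (\ref{hoch}) and Lemma \ref{l5}.
\begin{itemize}
\item The constant functor $D_0$ has homology only in degree zero.
\item A non-empty set $M$ contributes nothing for $p=0$.
\item A one-element set or a spherical pair contributes nothing at all.
\item A non-spherical pair contributes $P\otimes P$ for $(p,q)=(1,2)$.
\end{itemize}
In total degrees $1,2,3$ the only remaining term is the colimit of $\pi_3(U_J)\otimes\R$, tensored with $K_3(k)_\R$.

The space $\pi_3(U_J)\otimes\R$ has one dimension for each connected component of $J$. Let $x_i$ be the class of the subgroup $SU(2)$ belonging to $i\in J$. Within a component, $x_i$ is proportional to the squared length of $\alpha_i^\vee$. Dynkin diagrams of finite type are forests. So $\pi_3(U_J)\otimes\R$ is generated by the $x_i$, $i\in J$, subject only to the relations $a_{ji}x_i=a_{ij}x_j$. The colimit over $\cS$ therefore has dimension $s$.

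(3) Take $\mathbb F=\C$ and $q=\dim U_J$. Then $E_q(J)=\R$, and $E_q(J')=0$ for $J'\subsetneq J$. Since $J$ is maximal, the identity of $E_q(J)$ and the zero maps on all other $E_q(J')$ define a non-zero functional on $H_0(\cS;E_q)$. The assertion follows from the surjectivity of (\ref{surj}).
\hB

\noindent\underline{Remarks:}
\begin{itemize}
\item Let $G$ be simply connected of rank two with $a_{12}a_{21}\ge4$, and let $k$ be totally imaginary. Put $P=k^*\otimes\R$ in degree one and $R=K_3(k)_\R$ in degree three. The calculation above gives, in all degrees,
$$H_*(G(k);\R)\cong\R\ \oplus\ \bigl(\textstyle\bigwedge^{>0}P\otimes\bigwedge^{>0}P\bigr)[1]\ \oplus\ \bigl(\bigwedge^{>0}R\otimes\bigwedge^*P\bigr)^{\oplus2}\ ,$$
where $[1]$ raises degrees by one.
\item If $A$ is indecomposable and not symmetrizable, and all pairs are spherical, then $s=e=0$. For simply connected $G$ and totally imaginary $k$ we then have $H_3(G(k);\R)=0$. In particular the volume classes of the subgroups $SL_2(k)$ do not extend to $G(k)$.
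\item We do not determine the torsion in $H_*(G(k);\Z)$, nor the full homology of $G(\R)$ and $G(\C)$. Theorem \ref{t1} reduces both questions to the diagram of the finite-dimensional groups $L_J$, for which they are open in general.
\end{itemize}

\end{document}
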